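\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ro}{R_{\rm odd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Voros coefficients and parametric Stokes phenomena\\ of all Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parametric Stokes phenomena of one-parameter transseries solutions for all Painlev\'e equations with a large parameter, with no summability hypothesis. Each equation has an associated root system, which is $F_4$ for the sixth equation. The Voros coefficients are sums of Bernoulli series over the roots, and the Stokes geometry degenerates exactly when a root is purely imaginary. We prove that transseries solutions are Borel summable in every Stokes region. We then obtain a connection formula on every wall and in every region, including the inside of a loop. For the third equation this proves two conjectures of Iwaki and settles the case that he left open.

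\medskip
\noindent{\it Key Words}: Painlev\'e equations, exact WKB analysis, Voros coefficients, Borel summability, parametric Stokes phenomena.
\end{abstract}

\section{Introduction}

We apply exact WKB analysis \cite{KT} to the Painlev\'e equations $(P_J)$ with a large parameter $\eta$. The most general of them is
\begin{align*}
(P_{\rm VI}):\ \ddot\lambda={}&\frac12\Bigl(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Bigr)\dot\lambda^2-\Bigl(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Bigr)\dot\lambda+\frac{\lambda(\lambda-1)}{2t(t-1)(\lambda-t)}\\
&+\eta^2\,\frac{\lambda(\lambda-1)(\lambda-t)}{2t^2(t-1)^2}\Bigl(c_\infty^2-\frac{c_0^2t}{\lambda^2}+\frac{c_1^2(t-1)}{(\lambda-1)^2}-\frac{c_t^2t(t-1)}{(\lambda-t)^2}\Bigr).
\end{align*}
Each $(P_J)$ has formal {\it transseries solutions}
\begin{equation}\label{ts}
\lambda(t,\eta;\alpha)=\sum_{k\ge0}(\alpha\eta^{-1/2})^k\lambda^{(k)}(t,\eta)\,e^{k\eta\phi(t)},
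\end{equation}
where $\alpha$ is free and the $\lambda^{(k)}$ are power series in $\eta^{-1}$. A {\it parametric Stokes phenomenon} is a jump of their Borel sums caused by moving the parameters $c=(c_k)$.

Iwaki studied these jumps for the second equation \cite{Iw2,IwB} and for the third equations of types $D_6$ and $D_7$ \cite{Iw3}. He computed the {\it Voros coefficients}, which compare different normalizations of \eqref{ts}, and deduced conditional connection formulas. Three problems were left in \cite{Iw3}.
\begin{itemize}
\item[(a)] The formulas assume that \eqref{ts} is Borel summable and that the sum over $k$ converges \cite[Conjecture 5.1]{Iw3}. A proof for the first two equations is attributed there to Kamimoto.
\item[(b)] It is conjectured that the Stokes geometry changes only across certain explicit walls \cite[Appendix A]{Iw3}.
\item[(c)] No formula is given inside a loop-type Stokes curve. There a fixed point $t$ is crossed by infinitely many spiralling Stokes curves as $c$ approaches the wall \cite[\S5.3]{Iw3}.
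\end{itemize}
The summability of the first term $\lambda^{(0)}$ is now well understood, by work of Kamimoto--Koike \cite{KK}, Nikolaev \cite{N} and Alameddine--Laub--Marchal \cite{ALM}. The last paper also finds the exceptional parameters for the second equation, and proves a genericity theorem for the third to sixth. Loops for linear equations are treated in \cite{AIT}. To our knowledge (a)--(c) have remained open, as has the computation of the Voros coefficients of the fourth, fifth and sixth equations.

We solve these problems for all Painlev\'e equations. The answers are stated in terms of a finite set $\Phi$ of linear forms in $c$, which we call {\it roots}. For $(P_{\rm VI})$ they are
\[
\tfrac12(\pm c_0\pm c_1\pm c_t\pm c_\infty),\qquad \pm c_k,\qquad \pm c_k\pm c_l\quad(k\ne l).
\]
Our only assumption on $c$ is that no root vanishes. With $B_{2n}$ the Bernoulli numbers, put
\[
\F(x)=\sum_{n\ge1}\frac{(2^{1-2n}-1)B_{2n}}{2n(2n-1)}(x\eta)^{1-2n},\qquad
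\G(x)=\sum_{n\ge1}\frac{B_{2n}}{2n(2n-1)}(x\eta)^{1-2n}.
\]
One formula gives the Voros coefficients of every $(P_J)$ (Theorem \ref{voros}). For the sixth equation it reads as follows.

\begin{theo}
The Voros coefficient of $(P_{\rm VI})$ at the pole where $d\phi$ has residue $c_1+c_\infty$ is
\[
W=\sum_{\pm,\pm}\F\Bigl(\frac{c_1+c_\infty\pm c_0\pm c_t}{2}\Bigr)+\G(c_1)+\G(c_\infty)-3\,\G(c_1+c_\infty).
\]
The others are obtained by permuting the $c_k$ and changing their signs.
\end{theo}

The next theorem answers (a) and (b); see Theorems \ref{sum} and \ref{walls}.

\begin{theo} For every $(P_J)$ the following hold.

(i) A transseries solution normalized within a Stokes region is Borel summable there. If $\re\phi<0$, the sum over $k$ converges for large $\eta$ to a solution of $(P_J)$.

(ii) The Stokes geometry degenerates if and only if some root is purely imaginary. Its topological type is constant in each chamber cut out by these walls.
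\end{theo}

\noindent{\bf Connection formula for the parametric Stokes phenomena} (Theorem \ref{conn}).
{\it Let $c$ lie on a wall, and take any point off the Stokes curves. The Borel sums of a transseries $\lambda_\tau$ normalized at a turning point have limits $\cS_\pm$ from the two sides of the wall, and}
\[
\cS_+[\lambda_\tau(\alpha)]=\cS_-[\lambda_\tau(\tilde\alpha)],\qquad
\tilde\alpha=\alpha\prod_{\gamma\in\Phi,\ \arg\gamma=\pi/2}\bigl(1\pm e^{2\pi i\gamma\eta}\bigr)^{\iota(\gamma)},
\]
{\it with explicit signs and explicit exponents $\iota(\gamma)\in\{0,\pm1,\pm3\}$.}

\medskip
The exponent $\pm3$ occurs inside a loop, and this answers (c). We do not classify the shapes of the degenerate Stokes graphs; in particular we do not prove that the triangles observed in \cite{Iw3} appear in general. Two-parameter formal solutions are not considered.

Several ideas come from earlier work. Voros coefficients were computed from difference equations by Takei \cite{T} and, using B\"acklund transformations, by Iwaki. The form of $W$ is suggested by the Gamma factors in Jimbo's formula \cite{J}. The link between Stokes curves of $(P_J)$ and of its linear problem is due to Kawai and Takei \cite{KT}, and Iwaki \cite{Iw4} used it on Stokes segments under geometric assumptions. Theorem \ref{periods} has an analogue for abelian differentials, due to Chen, Gendron, Prado and Tahar \cite{CGPT}. The contraction and Gevrey estimates in Lemma \ref{fix} follow Nikolaev \cite{N}.

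Section \ref{s2} sets up the equations and their Stokes geometry. The Voros coefficients are stated in Section \ref{s3} and computed in Section \ref{s4}. Section \ref{s5} treats degenerations, Section \ref{s6} summability, and Section \ref{s7} the connection formulas. Appendix \ref{app} contains the local estimates at the poles.

\section{Transseries solutions and Stokes geometry of $(P_J)$}\label{s2}

\subsection{Equations and roots}

Put $\hbar=\eta^{-1}$. Every Painlev\'e equation has the form
\[
(P_J):\quad\ddot\lambda=\frac{P_x}{2P}\dot\lambda^2+\frac{P_t}{P}\dot\lambda+E+\eta^2F,\qquad F=2PV_x,
\]
with coefficients evaluated at $x=\lambda$. The functions $P(x,t)$ and $V(x,t)$ are given in Table \ref{t1}. The term $E$ is zero, except that $E=x(x-1)/(2t(t-1)(x-t))$ for VI. We write $D_6,D_7,D_8$ for the three types of III$'$. Our IV differs from the customary form by a scaling, and our V by $\lambda\mapsto\lambda/(\lambda-1)$.

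\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
$J$&$P$&$V$&orders $n_k$&$\Phi$\\\hline
I&$\frac12$&$2x^3+tx$&$n_\infty=7$&$\emptyset$\\
II&$\frac12$&$\frac12(x^4+tx^2+c_\infty x)$&$n_\infty=8$&$A_1$\\
$D_8$&$\frac{x^2}t$&$\frac1{2x}+\frac x{2t}$&$n_0=n_\infty=3$&$\emptyset$\\
$D_7$&$\frac{x^2}t$&$\frac t{4x^2}-\frac{c_0}{2x}-\frac xt$&$n_0=4,\ n_\infty=3$&$C_1$\\
$D_6$&$\frac{x^2}t$&$\frac t{4x^2}-\frac{c_0}{2x}-\frac{c_\infty x}{2t}+\frac{x^2}{4t}$&$n_0=n_\infty=4$&$C_2$\\
IV&$x$&$\frac{x(x+t)^2}4+\frac{c_\infty x}2+\frac{c_0^2}{4x}$&$n_0=2,\ n_\infty=6$&$A_2$\\
V&$\frac{x(x-1)}t$&$\frac{tx(x-1)}4+\frac{c_\infty x}2-\frac{c_0^2}{4tx}+\frac{c_1^2}{4t(x-1)}$&$n_0=n_1=2,\ n_\infty=4$&$C_3$\\
VI&$\frac{x(x-1)(x-t)}{t(t-1)}$&$\frac{c_\infty^2x}{4t(t-1)}+\frac{c_0^2}{4(t-1)x}-\frac{c_1^2}{4t(x-1)}+\frac{c_t^2}{4(x-t)}$&all $n_k=2$&$F_4$
\end{tabular}
\caption{The equations.}\label{t1}
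\end{table}

Let $\lambda_0$ be a root of $V_x(\lambda_0,t)=0$, and put
\[
\Delta=F_x(\lambda_0,t),\qquad\omega=\sqrt\Delta\,dt,\qquad Q(x)=\frac{V(x,t)-V(\lambda_0,t)}{P(x,t)}.
\]
The differential $Q\,dx^2$ has poles $x=k$ of the orders $n_k$ shown in the table. There is one parameter $c_k$ for each even $n_k$, and $\sqrt Q\,dx$ has residue $\pm c_k/2$ at $k$.

\begin{defi}
The set $\Phi$ of {\it roots} consists of the following linear forms, with all choices of signs.
\begin{itemize}
\item Type A: $\frac12\sum_k\pm c_k$, provided that all $n_k$ are even.
\item Type B: $\pm c_k$, where $n_k=2$.
\item Type C: $\sum_{k\in\mathcal K}\pm c_k$, where $\mathcal K$ is a set of poles of even order with $\sum_{k\in\mathcal K}n_k=4$.
\end{itemize}
We use the inner product $(c_k,c_l)=\delta_{kl}n_k/2$. We always assume that $c$ lies in the set $\mathbf S$ where no root vanishes. The sets $\{c\in\mathbf S:\re\gamma(c)=0\}$, $\gamma\in\Phi$, are the {\it walls}. The components of their complement are the {\it chambers}.
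\end{defi}

We shall use the identity
\begin{equation}\label{iso}
Q_t=AQ_x+2A_xQ,\qquad\text{that is,}\qquad\partial_t\sqrt Q=\partial_x(A\sqrt Q).
\end{equation}
Here $A=P/(x-\lambda_0)$ for I, II, IV and V. This expression is multiplied by $\lambda_0/x$ for III$'$, and by $(\lambda_0-t)/(x-t)$ for VI. The identity is the leading term of the isomonodromy condition \cite[Chapter 4]{KT}. To check it directly, note that $P\cdot(Q_t-AQ_x-2A_xQ)$ has no pole on the $x$-sphere and vanishes at $\lambda_0$. Observe that $A\sqrt Q=\pm\frac12\sqrt\Delta$ at $x=\lambda_0$.

\subsection{Stokes geometry}

Let $\Sigma$ be the compact Riemann surface of $\lambda_0(t)$, and let $\hat\Sigma$ be the double cover on which $\omega$ is single valued. The covering involution is written $u\mapsto\check u$.

Table \ref{t2} lists the points of $\Sigma$ over the singular values of $t$. They are found from the dominant terms of $V_x=0$. The mark ``sp'' denotes a simple pole of $\omega^2$. The other points are poles of order at least two, and the residue of $\omega$ is given up to sign in brackets. From now on a {\it pole} of $\Sigma$ means one of these other points. Poles over $t=\infty$ have order at least three, except for VI; all remaining poles are double.

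The M\"obius transformations permuting $0,1,t,\infty$ act on $(P_{\rm VI})$ by permuting the $c_k$. They give the points over $t=1,\infty$ for VI. For a pole $p\in\hat\Sigma$ we regard $r_p=\operatorname{Res}_p\omega$ as a linear form in $c$, and we write $w$ for a local coordinate at $p$. The residues at the double poles are exactly the roots of type C.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|p{7cm}|p{6.6cm}}
$J$&$t\to0$&$t\to\infty$\\\hline
I&&$\lambda_0^2=-t/6$ $[0]$\\
II&&$\lambda_0^2\sim-t/2$ $[\frac32c_\infty]$; \ $\lambda_0\sim-c_\infty/(2t)$ $[0]$\\
$D_8$&$\lambda_0^2=t$ (sp)&$\lambda_0^2=t$ $[0]$\\
$D_7$&$\lambda_0\sim t/c_0$ $[c_0]$; \ $\lambda_0^2\sim c_0t/2$ (sp)&$\lambda_0^3\sim-t^2/2$ $[0]$\\
$D_6$&$\lambda_0\to c_\infty$ $[c_\infty]$; \ $\lambda_0\sim t/c_0$ $[c_0]$;\newline $\lambda_0^2\sim c_0t/c_\infty$ (sp)&$\lambda_0^2\sim\pm t$ $[\frac12(c_\infty\pm c_0)]$\\
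IV&&$\lambda_0\sim-t$ $[2c_\infty]$; \ $\lambda_0\sim-t/3$ $[0]$;\newline $\lambda_0\sim\pm c_0/t$ $[3c_0\pm c_\infty]$\\
V&$\lambda_0\to c_0/(c_0\pm c_1)$ $[c_0\pm c_1]$; \ $\lambda_0\sim-c_\infty/t$ $[c_\infty]$;\newline $\lambda_0^2\sim(c_1^2-c_0^2)/(2c_\infty t)$ (sp)&$\lambda_0\sim\pm c_0/t$ $[c_\infty\pm2c_0]$; \ $\lambda_0\to\frac12$ $[0]$;\newline $\lambda_0-1\sim\pm c_1/t$ $[c_\infty\pm2c_1]$\\
VI&$\lambda_0\to1\pm c_1/c_\infty$ $[c_\infty\pm c_1]$;\newline $\lambda_0\sim c_0t/(c_0\pm c_t)$ $[c_0\pm c_t]$;\newline $\lambda_0^2\sim(c_0^2-c_t^2)t/(c_\infty^2-c_1^2)$ (sp)&by symmetry
\end{tabular}
\caption{The points of $\Sigma$ over the singular points.}\label{t2}
\end{table}

A {\it turning point} is a zero of $\Delta$ at a nonsingular value of $t$. Turning points and simple poles are the {\it finite critical points}. A point which is neither of these nor a pole is {\it regular}.

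\begin{lemm}\label{basic}
At nonsingular $t$, the function $\sqrt Q$ has exactly two branch points. At a regular point, $\lambda_0$ is a double zero of $Q$ and all other zeros are simple. At a turning point, $\lambda_0$ is a triple zero of $Q$ and $\omega^2$ has a triple zero. The surfaces $\Sigma$, with their critical points, form a holomorphic family over $\mathbf S$.
\end{lemm}

\begin{proof}
The differential $Q\,dx^2$ has $\sum n_k-4$ zeros, two of them at $\lambda_0$. By Table \ref{t1} there are therefore at most two branch points. If there were none, the residue theorem for $\sqrt Q\,dx$ would make a root of type A vanish. This proves the claims about $Q$.

At a turning point write $Q=l(x-\lambda_0)^3+\cdots$ with $l\ne0$. Then \eqref{iso} gives $V_{xt}=lP^2\neq0$. So the curve $V_x=0$ is smooth there, with coordinate $\lambda_0$, and both $\Delta$ and $dt$ have simple zeros. The branches in Table \ref{t2} are holomorphic in $c\in\mathbf S$, and the last claim follows.
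\end{proof}

A {\it trajectory} is a maximal curve on which $\omega$ is real. A {\it Stokes curve} is a trajectory with an end at a finite critical point. It is a {\it Stokes segment} if both ends are finite critical points, and the Stokes geometry {\it degenerates} if a segment exists. The {\it Stokes regions} are the components of the complement of the Stokes curves and critical points. Distances are measured with $|\omega|$.

\subsection{Transseries solutions}

The series $\lambda^{(0)}=\lambda_0+O(\hbar^2)$ is the unique formal power series solution with leading term $\lambda_0$. The linearization of $(P_J)$ at $\lambda^{(0)}$ has formal solutions $\exp\int R_\pm dt$ with $R_\pm=\pm\eta\sqrt\Delta+\cdots$. Put
\[
\Ro=\tfrac12(R_+-R_-)=\sum_{n\ge0}\eta^{1-2n}R_{2n-1}.
\]
In \eqref{ts} we have $d\phi=\omega$, and the term $k=1$ is
\begin{equation}\label{one}
\alpha\sqrt{P(\lambda^{(0)},t)/\Ro}\;\exp\int^u\Ro\,dt\qquad(u\in\hat\Sigma).
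\end{equation}
Once this integral is normalized, each $\lambda^{(k)}$ with $k\ge2$ is uniquely determined, even among Laurent series in $\hbar$. Indeed, the operator acting on it is $(k^2-1)\Delta+O(\hbar)$.

\begin{lemm}\label{nf}
Let $z$ be a primitive of $\omega$, let $'=d/dz$, and put $\Theta=P(\lambda_0,t)^{1/2}\Delta^{-1/4}$. The substitution $\lambda=\lambda_0+\hbar\Theta y$ turns $(P_J)$ into
\begin{equation}\label{normal}
\hbar^2y''=y+\hbar G,\qquad G=a(z)+\hbar b(z)y+N(z,y,\hbar y',\hbar),
\end{equation}
where $N$ vanishes to second order at $y=\hbar y'=0$. The following hold locally uniformly in $c$.

(i) Given $\delta,R>0$, there is $\hbar_0>0$ such that $a,b,N$ are holomorphic and bounded for $|y|,|\hbar y'|<R$ and $|\hbar|<\hbar_0$, at distance at least $\delta$ from the finite critical points.

(ii) We have $a,b=O(w)$ at a double pole, and $a,b=O(|z|^{-3/2})$ along a strip tending to a pole of higher order.

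(iii) At a pole, $\lambda^{(0)}$ and $\hbar R_\pm$ belong to $\mathbb C[[\hbar]]((w))$, and $\lambda^{(0)}$ behaves as in Table \ref{t2}. The ratios $P(\lambda^{(0)},t)/P(\lambda_0,t)$ and $\hbar\Ro/\sqrt\Delta$ tend to $1$. The forms $R_{2n-1}dt$, $n\ge1$, are holomorphic.
\end{lemm}

The proof is in Appendix \ref{app}.

\section{Voros coefficients of $(P_J)$}\label{s3}

\begin{defi}
Let $\Gamma$ be a path on $\hat\Sigma$ from a finite critical point $\tau$ to a pole $p$. Its {\it Voros coefficient} is
\[
W_\Gamma=\int_\Gamma(\Ro-\eta R_{-1})\,dt.
\]
An integral from $\tau$ to $u$ means half the integral along the contour which comes from $\check u$, passes around $\tau$, and goes to $u$.
\end{defi}

Put $\phi=\int_\tau^u\omega$. The transseries $\lambda_\tau$ is defined by taking $\int_\tau^u\Ro dt$ in \eqref{one}. The transseries $\lambda_p$ is defined by taking $\eta\phi+\int_p^u(\Ro-\eta R_{-1})dt$. If $\Gamma$ is the path from $\tau$ through $u$ to $p$, then
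\begin{equation}\label{compare}
\lambda_\tau(\alpha)=\lambda_p(\alpha e^{W_\Gamma}).
\end{equation}

For a root $\gamma$ of type A or B, put $\iota_p(\gamma)=\operatorname{sgn}(\gamma,r_p)\in\{0,\pm1\}$. For $\gamma$ of type C, put $\iota_p(\gamma)=\mp3$ if $r_p=\pm\gamma$, and $\iota_p(\gamma)=0$ otherwise.

\begin{theo}\label{voros}
For every $(P_J)$, the Voros coefficient $W_\Gamma$ depends only on the end point $p$. It equals
\begin{equation}\label{W}
W_p=\sum_{\text{\rm type A}}\iota_p(\gamma)\F(\gamma)+\sum_{\text{\rm types B, C}}\iota_p(\gamma)\G(\gamma),
\end{equation}
where the sums contain one root from each pair $\pm\gamma$.
\end{theo}

For $D_6$, formula \eqref{W} gives $\F(r_p)$ at the poles over $\infty$. At the double poles it gives
\[
\F\bigl(\tfrac{c_\infty+c_0}2\bigr)+\F\bigl(\tfrac{c_\infty-c_0}2\bigr)-3\G(c_\infty)\qquad\text{for }r_p=c_\infty,
\]
and the same expression with $c_0$ and $c_\infty$ exchanged. For $D_7$ it gives $-3\G(r_p)$ at the double pole and $0$ at infinity. These are the results of \cite[Theorems 3.1, 3.2 and D.1]{Iw3}, and we do not reprove them. The case II is also due to Iwaki \cite{Iw2,IwB}; we include its short verification.

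\section{Proof of Theorem \ref{voros}}\label{s4}

Each equation is invariant under $(c,\hbar)\mapsto(rc,r\hbar)$ combined with a scaling of $t$ and $\lambda$. Hence the coefficient of $\hbar^{2n-1}$ in $W_\Gamma$ is homogeneous of degree $1-2n$ in $c$. For I and $D_8$ there are no parameters, so $W_\Gamma=0$. In the other cases we may take $c$ generic, by continuity.

\subsection{Difference equations}

Write $\equiv$ for equality modulo constants and modulo $\eta$ times linear forms in $c$. Put
\[
\bF(x)=\eta x(\log x-1)+\F(x),\qquad\bG(x)=\eta x(\log x-1)+\G(x).
\]
Both are odd in $x$ modulo $\equiv$. They are Stirling's series for $\log\Gamma(\eta x+\frac12)$ and for $\log\Gamma(\eta x)+\frac12\log\eta x$, with $\eta x\log\eta+\log\sqrt{2\pi}$ subtracted. Therefore
\begin{equation}\label{stir}
\bG(x)=\bF(x\mp\tfrac\hbar2)\pm\tfrac12\log x,\qquad
\bG(x)-\bG(x-\hbar)=\tfrac12\log x(x-\hbar).
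\end{equation}

Let $\Psi_\Gamma$ be the constant term at $p$ of $\int_\tau^u\Ro dt$, expanded in powers of $t$ and $\log t$. It is the sum of $W_\Gamma$ and a term of order $\eta$. Let $\Psi^*_p$ be the right side of \eqref{W} with $\bF,\bG$ in place of $\F,\G$. The series $Z_\Gamma=\Psi_\Gamma-\Psi_p^*$ is odd in $\hbar$.

Let $L_p$ be the space of directions in $c$ along which the Hessian of $Z_\Gamma$ is constant, for all $\Gamma$ ending at $p$. {\it If $L_p$ is the whole space, the theorem holds at $p$.} Indeed, each coefficient of $W_\Gamma-W_p$ is then a polynomial which is homogeneous of negative degree.

The sign changes $c_k\mapsto-c_k$ with $n_k=2$ do not alter the equation, so they transport the spaces $L_p$. Formula \eqref{W} is compatible with these changes and with $p\mapsto\check p$. It is also compatible with the permutations for VI, and with the symmetry $(\lambda,c_0,c_1,c_\infty)\mapsto(1-\lambda,c_1,c_0,-c_\infty)$ of V. It thus suffices to treat one pole in each orbit.

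Consider a B\"acklund transformation $\lambda\mapsto\tilde\lambda$ with $\tilde c=Tc+\hbar\nu$, where $T$ is linear. By uniqueness it maps $\lambda^{(0)}$ to the power series solution with parameter $\tilde c$, re-expanded in $\hbar$. Its derivative multiplies the solution $\delta\lambda=\exp\int R_\pm dt$ by a series $m_\pm=\delta\tilde\lambda/\delta\lambda$. Hence
\begin{equation}\label{mult}
\tilde R_\pm=R_\pm+\frac d{dt}\log m_\pm .
\end{equation}
At leading order we obtain an isomorphism $\hat\Sigma_c\to\hat\Sigma_{Tc}$ preserving $t$ and $\omega$. We denote it by $p\mapsto\tilde p$ and $\Gamma\mapsto\tilde\Gamma$.

\begin{lemm}\label{key}
Suppose that $m_+/m_-=t^jM(c,\hbar)(1+O(w))$ at $p$, with $M(c,0)\neq0$, and that
\begin{equation}\label{check}
\Psi^*_{\tilde p}(\tilde c)-\Psi_p^*(c)\equiv\tfrac12\log M.
\end{equation}
Then $\nu\in L_{\tilde p}$ and $TL_p=L_{\tilde p}$.
\end{lemm}

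\begin{proof}
The involution of $\hat\Sigma$ exchanges $m_+$ and $m_-$. Integrating \eqref{mult} along the contour from $\check u$ to $u$ therefore gives
\[
\int_{\tilde\tau}^{\tilde u}\tilde R_{\rm odd}dt-\int_\tau^u\Ro dt\equiv\tfrac12\log(m_+/m_-).
\]
Take constant terms at $p$ and subtract \eqref{check}. This gives $Z_{\tilde\Gamma}(Tc+\hbar\nu)\equiv Z_\Gamma(c)$, and so $TL_p=L_{\tilde p}$. Since $Z$ is odd in $\hbar$, the same relation holds with $-\nu$ in place of $\nu$. Thus $\sinh(\hbar\partial_\nu)$ annihilates the Hessian of $Z_{\tilde\Gamma}$. Hence so does $\partial_\nu$.
\end{proof}

Suppose the transformation is canonical for a Hamiltonian of the form $P\mu^2+\cdots$. Then it preserves the symplectic pairing of the two linearized solutions, so
\begin{equation}\label{wr}
m_+m_-=\frac{P(\tilde\lambda,t)\,\Ro}{P(\lambda,t)\,\tilde R_{\rm odd}}.
\end{equation}
Below, all functions are evaluated on $\lambda^{(0)}$. By Lemma \ref{nf}(iii), their leading terms in $w$ can be computed exactly in $\hbar$. We write $e_k$ for the coordinate directions in $c$.

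\subsection{The sixth equation}

Put $2\rho=\hbar-\sum c_k$. The equation is equivalent to $\hbar\dot\lambda=H_\mu$, $\hbar\dot\mu=-H_\lambda$, where
\begin{align*}
t(t-1)H={}&\lambda(\lambda-1)(\lambda-t)\mu^2+\rho(\rho+c_\infty)(\lambda-t)\\
&-\{c_0(\lambda-1)(\lambda-t)+c_1\lambda(\lambda-t)+(c_t-\hbar)\lambda(\lambda-1)\}\mu .
\end{align*}
We use Okamoto's transformation $\tilde\lambda=\lambda+\rho/\mu$, $\tilde\mu=\mu$, $\tilde c_k=c_k+\rho$ \cite{O}. Here $\nu=\frac12(1,1,1,1)$, and $T$ is the reflection in $\nu$.

Let $p$ be the pole with $r_p=\beta:=c_1+c_\infty$. There $\lambda\to\lambda_*=\beta/c_\infty$ and $\hbar tR_+\to\beta$. In terms of $v=\lambda\mu+\rho$ we have
\[
\hbar t\dot\lambda=-\lambda\{2(\lambda-1)v+c_\infty\lambda-\beta\}+O(t),\qquad\tilde\lambda=\frac{\lambda v}{v-\rho}.
\]
So $v\to0$ at $p$. Linearizing the first equation gives $\beta\,\delta\lambda\sim-\lambda_*(\lambda_*-1)\delta v$ for the solution with $R_+$. Therefore $m_+\to\beta c_\infty/(\rho c_1)$.

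The pole $\tilde p$ is identified by its residue, which is $-\tilde c_0-\tilde c_t=\beta-\hbar$. Hence $\tilde\lambda\sim\tilde c_0t/(\tilde c_0+\tilde c_t)$, and
\[
\frac{P(\lambda,t)}{P(\tilde\lambda,t)}\sim\frac{\beta^2c_1}{c_\infty^3}\cdot\frac{(\beta-\hbar)^2}{\tilde c_0\tilde c_t\,t^2},\qquad\frac{\tilde R_{\rm odd}}{\Ro}\to\frac{\beta-\hbar}\beta .
\]
By \eqref{wr},
\[
M=\frac{\beta^3(\beta-\hbar)^3}{\rho^2\,c_1c_\infty\tilde c_0\tilde c_t}.
\]
On the other hand, rewriting the arguments with the definition of $\rho$ gives
\begin{align*}
\Psi_p^*(c)\equiv{}&\bG(c_1)+\bG(c_\infty)+\bF(\tfrac\hbar2-\tilde c_0)+\bF(\tfrac\hbar2-\tilde c_t)+\bF(\tfrac\hbar2-\rho)+\bF(\tfrac{\beta-c_0-c_t}2)-3\bG(\beta),\\
\Psi_{\tilde p}^*(\tilde c)\equiv{}&\bF(c_1-\tfrac\hbar2)+\bF(c_\infty-\tfrac\hbar2)+\bG(-\tilde c_0)+\bG(-\tilde c_t)\\
&+\bF(-\tfrac\hbar2-\rho)+\bF(\tfrac{\beta-c_0-c_t}2)-3\bG(\beta-\hbar).
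\end{align*}
Now \eqref{check} follows term by term from \eqref{stir}.

Since $T\nu=-\nu$, Lemma \ref{key} shows that $\nu$ lies in both $L_p$ and $L_{\tilde p}$. The sign changes of $c_0$ and $c_t$ fix $p$, so $e_0,e_t,e_1+e_\infty\in L_p$. The sign changes of $c_1$ and $c_\infty$ fix $\tilde p$, so $e_1-e_\infty\in L_{\tilde p}$. This last vector is fixed by $T$, so it lies in $L_p$ as well. Thus $L_p$ is the whole space. All poles form one orbit, and VI is finished.

\subsection{The fifth equation}

{\it Double poles.} In $(P_{\rm VI})$ replace $t$ by $1/(\epsilon t)$, and replace $(c_t,c_\infty)$ by $(\epsilon^{-1},\epsilon^{-1}-c_\infty)$. The coefficients become holomorphic at $\epsilon=0$, where the equation is $(P_{\rm V})$. The turning points and the simple pole of V persist for small $\epsilon$. Its double poles persist as the poles of VI with residues $c_0\pm c_1$ and $\epsilon^{-1}-(\epsilon^{-1}-c_\infty)$. Each of them has a disc around it, independent of $\epsilon$, which contains no turning point.

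The forms $R_{2n-1}dt$, $n\ge1$, converge as $\epsilon\to0$ on compact sets of regular points. By Lemma \ref{nf}(iii) and the maximum principle, they also converge on these discs. So $W_\Gamma$ is the limit of the corresponding coefficient of VI. The terms whose argument tends to infinity disappear, and what remains is \eqref{W}.

{\it Poles over $\infty$.} We use the symmetric form (see \cite{No}), with $j\in\mathbb Z/4$:
\[
\hbar t\dot f_j=tf_jf_{j+2}(f_{j+1}-f_{j-1})+a_jf_{j+2}-a_{j+2}f_j,\qquad f_j+f_{j+2}=1,\qquad\textstyle\sum a_j=\hbar.
\]
Elimination shows that $f_j$ solves $(P_{\rm V})$ with $(c_0,c_1,c_\infty)=(a_j,a_{j+2},a_{j-1}-a_{j+1})$. Take $\lambda=f_1$ and $\tilde\lambda=f_2$. Then $\nu=(\frac12,\frac12,0)$ and $Te_0=(-\frac12,-\frac12,1)$. The multipliers satisfy
\begin{align*}
\hbar\dot m&=\{2(f_0-f_2)(f_3-f_1)+O(t^{-1})\}m-2f_0f_2-2f_1f_3m^2,\\
\hbar R&=(f_3-f_1)(f_2-f_0)+2f_1f_3m+O(t^{-1}).
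\end{align*}

Consider the pole with $f_1\sim a_1/t$ and $\sqrt\Delta\to1$, where $r_p=2c_0+c_\infty$. Here $f_2\sim-a_2/t$, so $m_+\sim t/a_1$ and $m_-\sim-a_2/t$. Thus $M=-1/(a_1a_2)$. Moreover
\begin{align*}
\Psi_p^*&\equiv\bG(a_1)-\bF(a_2-\tfrac\hbar2)+\bF(a_0+a_1-\tfrac\hbar2),\\
\Psi_{\tilde p}^*&\equiv\bF(a_1-\tfrac\hbar2)-\bG(a_2)+\bF(a_0+a_1-\tfrac\hbar2),
\end{align*}
so \eqref{check} holds. At the pole where all $f_j\to\frac12$, we have $m_\pm^2\to-1$ and $\Psi^*=0$. So \eqref{check} holds there too.

In both cases the sign change of $c_1$ fixes $\tilde p$, which gives $e_0,e_1\in L_{\tilde p}$. Up to the involution, $p$ is the image of $\tilde p$ under the sign change of $c_0$. So $e_0\in L_p$, and hence $Te_0\in L_{\tilde p}$. Thus $L_{\tilde p}$ and $L_p$ are the whole space.

\subsection{The fourth and second equations}

For IV we use the symmetric form with $j\in\mathbb Z/3$:
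\[
\hbar\dot f_j=f_j(f_{j+1}-f_{j-1})+a_j,\qquad\textstyle\sum f_j=t,\qquad\sum a_j=\hbar .
\]
The function $-f_j$ solves $(P_{\rm IV})$ with $(c_0,c_\infty)=(a_j,a_{j+1}-a_{j-1})$. Take $\lambda=-f_0$ and $\tilde\lambda=-f_1$. Then $T^{-1}\nu=(-\frac12,\frac12)$, and
\[
\hbar\dot m=2(f_2-f_0-f_1)m-2f_1-2f_0m^2,\qquad\hbar R=f_0+f_1-f_2+2f_0m.
\]
Consider the pole with $f_0\sim t$ and $\sqrt\Delta\sim t$, where $r_p=2c_\infty$. Here $f_1\sim a_1/t$, $m_+\sim-a_1/t^2$ and $m_-\to-1$. So $M=a_1$. This agrees with
\[
\Psi_p^*\equiv\bF(a_1-\tfrac\hbar2)-\bF(a_2-\tfrac\hbar2),\qquad\Psi^*_{\tilde p}\equiv\bG(a_1)-\bF(a_2-\tfrac\hbar2).
\]
At the pole where all $f_j\sim t/3$, the $m_\pm$ tend to the primitive cube roots of unity, and $\Psi^*=0$. In both cases the sign change of $c_0$ fixes $p$. So $L_p$ contains $(\pm1,1)$, and both $L_p$ and $L_{\tilde p}$ are the whole space. This covers the three orbits of poles.

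For II put $a=(c_\infty+\hbar)/2$, and use the system $\hbar\dot\lambda=\mu-\lambda^2-t/2$, $\hbar\dot\mu=2\lambda\mu+a$. The transformation is $\tilde\lambda=\lambda+a/\mu$, with $\tilde a=-a$. Thus $\nu\neq0$ and $m_\pm=1-a\mu^{-2}(\hbar R_\pm+2\lambda)$.

At the pole with $\sqrt\Delta\sim2\lambda_0$ we have $r_p=-\frac32c_\infty$ and $\mu\sim-a/(2\lambda)$. So $m_+\sim-16\lambda^3/a$, and by \eqref{wr} $M$ is a constant multiple of $a^{-2}$. This agrees with $\Psi_p^*\equiv-\bF(a-\frac\hbar2)$ and $\Psi^*_{\tilde p}\equiv-\bF(a+\frac\hbar2)$. At the other pole we have $\mu\sim t/2$, $m_\pm\to1$ and $\Psi^*=0$. Lemma \ref{key} completes the proof of Theorem \ref{voros}. \qed

\section{Degeneration of the Stokes geometry}\label{s5}

A {\it saddle connection} of a quadratic differential is a straight segment, in any direction, which joins finite critical points and contains none in its interior. Saddle connections persist under small deformations that preserve the orders of their end points.

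\begin{theo}\label{periods}
Consider a saddle connection of $\omega^2$. If both ends are turning points, the integral of $\omega$ along it is $2\pi i\gamma(c)$ for a root $\gamma$. If one end is a simple pole, the other is a turning point, and the integral is $\pi i\gamma(c)$ for a root $\gamma$ of type C.
\end{theo}

\begin{proof}
Put $\vartheta=\sqrt Q\,dx$. Multiply $\omega$ and $\vartheta$ by the same constant of modulus one, so that the saddle connection is $u(s)$, $0<s<L$, with $\omega=ds$. We follow the horizontal saddle connections of $\vartheta^2$ on the $x$-sphere as $s$ varies.

By \eqref{iso}, the integral of $\vartheta$ between two zeros of $Q$ has $s$-derivative in $\frac12\mathbb Z$. Near $\lambda_0$ fix the branch of $\vartheta$ for which $A\sqrt Q\,dt=\omega/2$ at $\lambda_0$. Four horizontal rays leave $\lambda_0$, and $\vartheta$ is alternately positive and negative on them. Consider the derivative of the length of a horizontal saddle connection. An end on a positive ray contributes $-\frac12$ to it, an end on a negative ray contributes $+\frac12$, and an end at a simple zero contributes $0$.

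{\it Step 1. A horizontal saddle connection which exists for one $s$ exists for all $s\in(0,L)$.}
It persists for nearby $s$. It stays horizontal because the derivative of its period is real. Now suppose that it exists as $s\to s_1\in(0,L)$. Its length stays bounded, and the poles of $Q$ are at infinite distance. Hence, at $s_1$, the horizontal ray with the same initial direction must reach a zero of $Q$. Otherwise the nearby rays would not reach one within the bounded length. The resulting saddle connection persists horizontally for $s$ near $s_1$, so it is the continuation of the given one.

{\it Step 2. Each end of $u(s)$ produces one.}
Near a turning point, a simple zero $x_1$ of $Q$ approaches $\lambda_0$. In the variable $\xi=(x-x_1)/(\lambda_0-x_1)$, the differential $\vartheta^2$ is a small constant times $(1+o(1))\xi(\xi-1)^2d\xi^2$. The interval $[0,1]$ is a saddle connection of the limit, so $\vartheta^2$ has one close to it. Its period tends to $0$ at the turning point and has derivative $\pm\frac12$. It is therefore horizontal.

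Near a simple pole over $t=0$, put $x=\lambda_0\xi$. By Tables \ref{t1} and \ref{t2}, near $|\xi|=1$ the differential $\vartheta^2$ is a constant times $t^{1/2}(1+o(1))(\xi-1)^2\xi^{-3}d\xi^2$. The unit circle is a saddle connection of the limit. So $\vartheta^2$ has a loop based at $\lambda_0$, which uses two opposite rays and along which $\sqrt Q$ changes sign. Its period tends to $0$ and has derivative $\pm1$, so it is horizontal. The other simple poles of VI are handled by symmetry.

We have obtained two horizontal saddle connections $I_0,I_1$, defined for all $s$. The first uses negative rays and has length $s/2$, or $s$ if it is a loop. The second uses positive rays and has length $(L-s)/2$, or $L-s$ if it is a loop. They cannot both be loops, because two closed curves on a sphere cannot cross exactly once.

{\it Step 3. Residues.}
We find a disc bounded by $I_0$ and $I_1$ which contains no zero of $Q$ and only poles of even order. If its interior angles are $\theta_j$ and its poles have total order $n$, Teichm\"uller's formula \cite[\S14]{St} gives $\sum(\theta_j/\pi-1)=n-2$. In each case below, all $\theta_j$ are odd multiples of $\pi$, so $\vartheta$ has constant sign along the boundary. Up to the chosen phase, the boundary length is then $2\pi i\sum\pm c_k/2$, summed over the poles in the disc. Recall from Lemma \ref{basic} that $\sqrt Q$ has exactly two branch points.

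Suppose $I_0$ and $I_1$ end at different simple zeros. Take the complement of the arc $I_0\cup I_1$. Its angles are $3\pi,3\pi,3\pi,\pi$, its boundary length is $L$, and it contains all the poles. This gives a root of type A.

Suppose they end at the same simple zero. Take the side of the closed curve $I_0\cup I_1$ which does not contain the other branch point. Its angle at $\lambda_0$ is $\pi$ or $3\pi$. Its angle at the simple zero is $\pi$ or $2\pi$, and must be $\pi$ because $n$ is even. So $n=2$ or $4$. The boundary length is $L/2$, which gives a root of type B or C.

Finally suppose that one of them is a loop. It separates the two branch points. Take the side containing the other saddle connection, and cut it along that connection. The angles are $\pi,\pi,3\pi$, so $n=4$. The boundary length is $L$, which gives half a root of type C.
\end{proof}

\begin{cor}\label{regions}
For every $c\in\mathbf S$, each Stokes region is a horizontal strip, a half-plane, or a punctured disc of closed trajectories around a double pole.
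\end{cor}

\begin{proof}
By the structure theorem \cite[Chapter III]{St}, we must exclude ring domains of finite height and recurrent trajectories. By Theorem \ref{periods}, the periods of saddle connections form a finite set. A ring domain of finite height is crossed by arbitrarily long saddle connections, so it cannot occur.

In a recurrent domain, some infinite Stokes curve passes a finite critical point at an arbitrarily small vertical distance $\varepsilon>0$. Tilt this piece of the curve about its initial point until it first meets a finite critical point. We obtain a saddle connection with $0<|\im\int\omega|\le\varepsilon$. This is impossible for small $\varepsilon$.
\end{proof}

\section{Borel summability of transseries solutions}\label{s6}

Let $u^*\in\hat\Sigma$ be a regular point which lies on no Stokes curve for the parameter $c^*$. A pole $p$ is {\it attached} to $u^*$ if it is an end of the trajectory through $u^*$, or the centre of the disc containing $u^*$. Such a pole exists by Corollary \ref{regions}. We normalize $\lambda_p$ along a path in the Stokes region.

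\begin{theo}\label{sum}
There are $\eta_0,\epsilon_0>0$ and a neighbourhood of $u^*$ on which the following hold.

(i) Every $\lambda_p^{(k)}$ is uniformly Borel summable, and all the Laplace integrals converge for $\re\eta>\eta_0$.

(ii) If $\re\eta>\eta_0$ and $|\alpha\eta^{1/2}e^{\eta\phi}|<\epsilon_0$, then the series
\[
\cS[\lambda_p(\alpha)]=\sum_{k\ge0}(\alpha\eta^{-1/2})^k\cS[\lambda_p^{(k)}]e^{k\eta\phi}
\]
converges to a solution of $(P_J)$.

(iii) The series $\int_p^u(\Ro-\eta R_{-1})dt$ is Borel summable.

(iv) If the trajectory through $u^*$ is not closed, all this holds uniformly for $c$ near $c^*$, and the sums are holomorphic in $c$.
\end{theo}

By (iii), moving the lower end point within the Stokes region only multiplies $\alpha$ by a summable series. The condition in (ii) holds for large real $\eta$ when $\re\phi<0$. So the theorem contains Conjecture 5.1 of \cite{Iw3}.

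Call a domain $\Omega=\{h_-(\re z)<\im z<h_+(\re z)\}$ {\it admissible} if $h_\pm$ are $1$-Lipschitz; one of them may be infinite. Let $\mathcal B$ be a weighted $\ell^\infty$ space of sequences $g=(g_i)$, and let $m_i$ be nonzero integers. Consider the system
\begin{equation}\label{sys}
g_i+\frac\hbar{m_i}\,g_i'=\hbar H_i(z,g,\hbar),
\end{equation}
where $H:\Omega\times\{\|g\|<2\}\times\{|\hbar|<\hbar_0\}\to\mathcal B$ is holomorphic and bounded by $K$.

\begin{lemm}\label{fix}
There is $\eta_0$, depending only on $K$ and $\hbar_0$, with the following properties.

(i) For $|\arg\eta|<\pi/8$ and $\re\eta>\eta_0$, there is a unique solution on $\Omega$ with $\|g\|\le1$. It is holomorphic in $\eta$ and in any parameters of $H$.

(ii) If $h_\pm$ are constant, (i) holds on the whole half-plane $\re\eta>\eta_0$. There $g$ is the Borel sum of the formal solution, uniformly at any fixed distance from $\partial\Omega$.

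(iii) Let $g,\tilde g$ be solutions of norm at most $1$ on a horizontal half-line in $\Omega$, with $\re\eta>\eta_0$. Then $\|g-\tilde g\|\le4e^{-s\re\eta/2}$ at distance $s$ from its initial point.
\end{lemm}

\begin{proof}
Through each point of $\Omega$ there passes a $1$-Lipschitz graph contained in $\Omega$. Bounded solutions are the fixed points of
\[
g_i(z)\longmapsto m_i\int^ze^{-m_i\eta(z-\zeta)}H_i(\zeta,g(\zeta),\hbar)\,d\zeta .
\]
The integral is taken along such a graph, from the left if $m_i>0$ and from the right if $m_i<0$. By Cauchy's theorem it does not depend on the graph. The kernel has $L^1$ norm at most $C/\re\eta$, with an absolute constant $C$. This holds in the sector, and it holds in the half-plane if the graphs are horizontal. Since $H$ is $K$-Lipschitz on the unit ball, the map is a contraction for large $\eta_0$. This proves (i) and the first claim of (ii).

For summability, write \eqref{sys} as $g=\mathcal Tg$, where $(\mathcal Tf)_i=\hbar(H_i(z,f,\hbar)-f_i'/m_i)$. Fix a disc of radius $d$ in $\Omega$, and put $\epsilon=\min(\hbar_0,(K+2/d)^{-1})$. Given $n$, apply $\mathcal T$ $n$ times to $0$, shrinking the radius by $d/2n$ at each step. By Cauchy's estimate, $\mathcal T^n0$ is holomorphic and of norm at most $1$ for $|\hbar|<\epsilon/n$. For such $\hbar$ with $\re\eta>\eta_0$, the same estimate gives
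\[
\|g-\mathcal T^n0\|\le(n|\hbar|/\epsilon)^n .
\]
Also, $\mathcal T^n0$ agrees with the formal solution $\sum g^{[j]}\hbar^j$ up to order $n$. Cauchy's inequalities in $\hbar$ give $\|g^{[n]}\|\le(n/\epsilon)^n$ and
\[
\Bigl\|g-\sum_{j<n}g^{[j]}\hbar^j\Bigr\|\le(C_1n|\hbar|)^n\qquad\text{for }|\hbar|\le\epsilon/2n.
\]
For larger $|\hbar|$, this inequality follows from $\|g\|\le1$ and the bounds on the $g^{[j]}$, after increasing $C_1$. Nevanlinna's theorem \cite{So} states that a function with such estimates on $\re\eta>\eta_0$ is the Borel sum of its expansion on that half-plane. This proves (ii).

For (iii), use the same integrals, but start at the initial point of the half-line those which would come from beyond it. The boundary terms in $g-\tilde g$ have norm at most $2e^{-s\re\eta}$. Put $\mu_n=\sup_s\min(e^{s\re\eta/2},n)\|g-\tilde g\|$, which is finite. The integral equations give $\mu_n\le2+2K\mu_n/\re\eta$. Hence $\mu_n\le4$ if $\eta_0\ge4K$. Now let $n\to\infty$.
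\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
We first choose a domain $\Omega$ and a weight $\varpi$. If the trajectory is not closed, let $\Omega$ be a thin strip around it in the $z$-plane. Put $\varpi=(z-z_1)^{-3/2}$, where $z_1$ is at distance at least $1$ from $\Omega$. If it is closed, let $\Omega$ be the half-plane covering a slightly smaller disc, and put $\varpi=e^{(z-z_1)/r_p}$, with $z_1\in\partial\Omega$. In both cases $|\varpi|\le1$, and $\varpi\,dz$ is integrable at $p$. By Lemma \ref{nf}, the functions $\varpi'/\varpi$, $a/\varpi$ and $b/\varpi$ are bounded on $\Omega$.

With $y_\pm=\frac12(y\pm\hbar y')$, equation \eqref{normal} becomes $\hbar y_\pm'=\pm y_\pm\pm\frac\hbar2G$. We seek $y_\pm=Y_\pm(z,\xi)=\sum_kY_{\pm,k}\xi^k$, where $\hbar\xi'=(1+\hbar\sigma)\xi$ and $Y_{+,1}=1$. Let $G_k$ be the coefficient of $\xi^k$ in $G$ after this substitution. The equations are
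\begin{equation}\label{Y}
\sigma=\tfrac12G_1,\qquad\hbar Y_{\pm,k}'+(k\mp1)Y_{\pm,k}=\hbar\bigl(\pm\tfrac12G_k-k\sigma Y_{\pm,k}\bigr)\quad\text{for }(\pm,k)\ne(+,1).
\end{equation}
Put $Y_{\pm,0}=\varpi g_{\pm,0}$ and $Y_{-,1}=\varpi g_{-,1}$, and put $Y_{\pm,k}=g_{\pm,k}$ for $k\ge2$. We use the norm $\sup(k+1)^2|g_{\pm,k}|$.

With this norm, power series in $\xi$ form a Banach algebra, up to a constant factor. By Lemma \ref{nf}(i) with $R$ large, $(G_k)_k$ is a bounded holomorphic function of $(z,g,\hbar)$ with values in this algebra. Since $N$ vanishes to second order, $G_0/\varpi$ and $G_1/\varpi$ are also bounded. Finally $|k/(k\mp1)|\le2$. Therefore \eqref{Y} is a system of the form \eqref{sys}, with $m_{\pm,k}=k\mp1$.

Lemma \ref{fix}(ii) gives a solution $g$ with uniform Gevrey estimates on a half-plane. Such estimates are preserved by bounded holomorphic functions of $(g,\hbar)$. So they hold for $\sigma/\varpi$, and hence for $\int_p^u\sigma\,dz$. Put
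\begin{equation}\label{sol}
\xi=\alpha\eta^{1/2}\exp\Bigl(\eta\phi+\int_p^u\sigma\,dz\Bigr),\qquad\lambda=\lambda_0+\hbar\Theta\sum_{k\ge0}(Y_{+,k}+Y_{-,k})\xi^k .
\end{equation}
The series converges for $|\xi|<1$ and solves $(P_J)$.

Now expand \eqref{sol} formally. The term $k=1$ solves the linearized equation, and its ratio to $\alpha\eta^{-1/2}\Theta e^{\eta\phi}$ tends to $1$ at $p$. By Lemma \ref{nf}(iii), the same is true of the term $k=1$ of $\lambda_p$. So these terms agree, and by uniqueness all terms agree. Thus, for $k\ge1$, the series $\lambda_p^{(k)}$ is the expansion of
\[
\hbar^{1-k}\Theta\,(Y_{+,k}+Y_{-,k})\exp\Bigl(k\int_p^u\sigma\,dz\Bigr).
\]
In particular this expansion has no negative powers of $\hbar$, so the function has Gevrey estimates on the same half-plane. Nevanlinna's theorem gives (i), and (ii) follows.

Apply (i) also to $\check u$ and $\check p$. The ratio of the two series $\lambda^{(1)}$ is a constant times $\exp\bigl(2\int_p^u(\Ro-\eta R_{-1})dt\bigr)$, which gives (iii).

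For (iv), note that the ends of a non-closed trajectory enter neighbourhoods of the poles which they never leave. So a thin strip $\Omega$ persists for $c$ near $c^*$, with uniform bounds.
\end{proof}

\section{Connection formulas for parametric Stokes phenomena}\label{s7}

\subsection{Borel sums of Voros coefficients and the walls}

We recall \cite[Proposition 5.1 and Corollary 5.1]{Iw3}. The series $\F(x)$ and $\G(x)$ are Borel summable exactly when $x\notin i\mathbb R$. The Borel sums of $e^{\F}$ and $e^{\G}$ are explicit expressions in Gamma functions, and they continue analytically across $\arg x=\pi/2$. If $\cS_\pm$ denotes the sum from the side $\arg x=\pi/2\pm0$, then
\begin{equation}\label{jump}
\cS_+[e^{\F(x)}]=(1+e^{2\pi ix\eta})\,\cS_-[e^{\F(x)}],\qquad\cS_+[e^{\G(x)}]=(1-e^{2\pi ix\eta})\,\cS_-[e^{\G(x)}].
\end{equation}

\begin{theo}\label{walls}
The Stokes geometry degenerates if and only if $c$ lies on a wall. Its topological type is constant on each chamber.
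\end{theo}

\begin{proof}
A Stokes segment has a real period. By Theorem \ref{periods}, it can exist only on a wall. Suppose now that there is no segment. By Corollary \ref{regions}, every Stokes curve then ends at a pole. This property and the topological type of the graph persist for nearby $c$. The second assertion follows.

It remains to exclude a point of a wall with no segment. Moving along the wall, we may assume that only one pair of roots $\pm\gamma$ is purely imaginary. Take a finite critical point of $\hat\Sigma$. The Stokes curves leaving it end, in cyclic order, at poles $p_1,\dots,p_{2l}$, where $l=5$ or $1$ and $p_{j+l}=\check p_j$.

The poles $p_j$ and $p_{j+1}$ are the two ends of the trajectories in one Stokes region. By Theorems \ref{voros} and \ref{sum}(iii), $W_{p_j}-W_{p_{j+1}}$ is summable. Hence so is $W_{p_j}-W_{\check p_j}=2W_{p_j}$. Every pole is the end of some Stokes curve, so every $W_p$ is summable.

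On the other hand, Table \ref{t2} shows that $\iota_p(\gamma)\ne0$ for some $p$. For this pole, exactly one term of \eqref{W} fails to be summable. This is a contradiction.
\end{proof}

\subsection{The connection formula}

Let $c^*$ lie on one or more walls. Let $u^*$ be a regular point on no Stokes curve, and let $p$ be a pole attached to it. Assume that $\re\phi(u^*)<0$. Let $\mathcal C_\pm$ be the chamber containing $e^{\pm i\varepsilon}c^*$ for small $\varepsilon>0$.

For $c\in\mathcal C_\pm$ and $u$ off the Stokes curves, $\lambda_\tau$ is Borel summable by \eqref{compare} and Theorems \ref{voros} and \ref{sum}. We define
\[
\cS_\pm[\lambda_\tau(\alpha)]=\lim\cS[\lambda_\tau(\alpha)]\qquad\text{as }(u,c)\to(u^*,c^*)\text{ through such points}.
\]
Here each Borel sum is understood to be continued analytically along the real $\eta$-axis.

\begin{theo}\label{conn}
For bounded $\alpha$ and all sufficiently large $\eta>0$, the limits $\cS_\pm$ exist and solve $(P_J)$. They satisfy
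\[
\cS_+[\lambda_\tau(\alpha)]=\cS_-[\lambda_\tau(\tilde\alpha)],\qquad
\tilde\alpha=\alpha\prod_{\gamma\in\Phi,\ \arg\gamma(c^*)=\pi/2}\bigl(1+\varepsilon_\gamma e^{2\pi i\gamma(c^*)\eta}\bigr)^{\iota_p(\gamma)},
\]
where $\varepsilon_\gamma=1$ for type A, and $\varepsilon_\gamma=-1$ for types B and C.
\end{theo}

\begin{proof}
There is a family of solutions $\Lambda(\alpha)$, holomorphic in $(u,c)$ near $(u^*,c^*)$, such that $\cS[\lambda_p(\alpha)]-\Lambda(\alpha)\to0$ from both chambers. If the trajectory through $u^*$ is not closed, we take $\Lambda=\cS[\lambda_p]$, by Theorem \ref{sum}(iv). If it is closed, we use Proposition \ref{loop} below. By \eqref{compare},
\[
\cS_\pm[\lambda_\tau(\alpha)]=\Lambda\bigl(\alpha\,\cS_\pm[e^{W_p}]\bigr).
\]
By \eqref{W} and \eqref{jump}, the ratio $\cS_+[e^{W_p}]/\cS_-[e^{W_p}]$ is the stated product.
\end{proof}

When the trajectory is not closed, the proof shows that $\cS_\pm$ are the analytic continuations in $c$ of the Borel sums from the two chambers. So the connection formulas of \cite{Iw3} hold unconditionally.

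\subsection{The inside of a loop}

\begin{prop}\label{loop}
Suppose that $u^*$ lies in a disc of closed trajectories with centre $p$. There is a family of solutions $\Lambda(\alpha)$, holomorphic in $(u,c)$ near $(u^*,c^*)$, which equals $\cS[\lambda_p(\alpha)]$ at $c=c^*$. There are also $\eta_0,\kappa_0>0$ with the following property. If $(u,c)$ is near $(u^*,c^*)$, with $c$ off the walls and $u$ off the Stokes curves, then $\cS[\lambda_p(\alpha)]$ continues analytically to all $\eta>\eta_0$, and
\[
\cS[\lambda_p(\alpha)]=\Lambda(\alpha)+O\bigl(e^{-\kappa_0\eta/|\re r_p|}\bigr).
\]
The estimate is uniform in $(u,c)$ and in bounded $\alpha$.
\end{prop}

\begin{proof}
{\it Construction of $\Lambda$.} Take a smaller disc $\mathbb D=\{|w|<1\}$ containing $u^*$, where $w=e^{(z-z_1)/r_p}$. For $c$ near $c^*$ it is covered by a half-plane with nearly horizontal boundary, which is admissible. Apply Lemma \ref{fix}(i) to \eqref{Y} with $\varpi=w$, and call the result $Y^\circ,\sigma^\circ$.

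By uniqueness this solution is invariant under $z\mapsto z+2\pi ir_p$. So it is a bounded holomorphic function of $w$, and $\sigma^\circ dz$ is holomorphic on $\mathbb D$. It is holomorphic in $c$, because the integrals can be taken along the circles $|w|={\rm const}$. Formula \eqref{sol} now defines $\Lambda$. At $c=c^*$ this is the construction used in Theorem \ref{sum}.

{\it Continuation of the Borel sum.} Let $c$ be off the walls. The trajectory through $u$ spirals into $p$ in one direction. In the other direction it may pass very close to finite critical points, so the bounds in Theorem \ref{sum} are not uniform. We therefore bend it.

Fix $\delta>0$ such that, for all $c$ near $c^*$, the $10\delta$-neighbourhoods of the finite critical points are disjoint flat cones which do not meet $\mathbb D$. Identify the trajectory with the real $z$-axis. Each time it passes a finite critical point at distance less than $\delta$, let $s_j$ be the point of closest approach. Push the axis away from that critical point by the amount $\max(0,2\delta-|s-s_j|)$.

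The result is a $1$-Lipschitz graph $\ell$ at distance at least $\delta$ from all finite critical points. None of them lies between $\ell$ and the axis. Consider \eqref{Y} with $\varpi=1$ on a thin neighbourhood of $\ell$. By Lemma \ref{nf}(i), its bound $K$ is independent of $(u,c)$. So Lemma \ref{fix}(i) gives a solution $Y,\sigma$ for $\eta$ in a sector independent of $(u,c)$.

For larger $\eta$, depending on $(u,c)$, the lemma also applies to a thin neighbourhood of the region between $\ell$ and the axis. By uniqueness, $Y$ then coincides with the solution used in Theorem \ref{sum}. Hence $Y$ is the analytic continuation of that solution in $\eta$.

{\it Comparison.} Along the trajectory, $\log|w|$ changes at the constant rate $\re(1/r_p)$. So $\mathbb D$ contains a half-line of the trajectory which starts at a distance $L\ge2\kappa_0/|\re r_p|$ from $u$ and runs through $u$ into $p$. Here $\kappa_0>0$ is a constant. This half-line was not bent.

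By Lemma \ref{fix}(iii), both $Y-Y^\circ$ and $\sigma-\sigma^\circ$ are $O(e^{-s\re\eta/2})$ on it. In particular $\int_p^u\sigma\,dz$ also continues to the sector, and it differs from $\int_p^u\sigma^\circ dz$ by $O(e^{-L\re\eta/2})$. Substitution in \eqref{sol} completes the proof.
\end{proof}

For the case left open in \cite[\S5.3]{Iw3}, Theorem \ref{conn} gives the following.

\medskip
\noindent{\bf Connection formula inside the loop for $D_6$.}
{\it Suppose that $\pm c_\infty$ are the only purely imaginary roots, and that $\im c_\infty>0$. Let $u^*$ lie inside the loop around the double pole, with $\sqrt\Delta\sim\pm c_\infty/t$ at the pole and $\re\phi(u^*)<0$. Then the limits $\cS_+$ from $\re c_\infty<0$ and $\cS_-$ from $\re c_\infty>0$ satisfy}
\[
\cS_+[\lambda_\tau(\alpha)]=\cS_-\bigl[\lambda_\tau\bigl((1-e^{2\pi ic_\infty\eta})^{\mp3}\alpha\bigr)\bigr].
\]
The same formula, with $c_0$ in place of $c_\infty$, holds for the other double pole and for $D_7$.

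\appendix
\section{Asymptotics at the poles}\label{app}

\begin{proof}[Proof of Lemma \ref{nf}]
In the linearization of $(P_J)$ at $\lambda_0$, the coefficient of the first derivative is $\frac d{dt}\log P(\lambda_0,t)$. The factor $\Theta$ removes it, and this gives the form \eqref{normal}. Away from the poles, (i) follows by compactness.

At a pole over $t=0$ or $\infty$, put $\lambda=\lambda_0+dX$. For I and II take $d=t^{1/2}$. In the other cases, let $d$ be the power of $t$ which gives the order of the distance from $\lambda_0$ to the nearest finite pole of $Q$. Each branch in Table \ref{t2} is a simple root of the dominant part of $F$ on this scale. So, with $\partial=t\,d/dt$ and $\zeta=t\sqrt\Delta$, the equation becomes
\begin{equation}\label{X}
\partial^2X=\psi_2(\partial X)^2+\psi_1\partial X+\psi_0+\eta^2\zeta^2(X+X^2f),
\end{equation}
where $\psi_j$ and $f$ are holomorphic in $(X,w)$ near $(0,0)$.

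We have $X=\hbar\kappa y$, where $\kappa^2=P(\lambda_0,t)/(d^2\sqrt\Delta)$, and $\partial=\zeta\,d/dz$. The functions $\partial\log\kappa$ and $\partial\log\zeta$ are holomorphic at $w=0$. Substitution in \eqref{X} gives
\[
a=\frac{\psi_0(0,w)}{\zeta^2\kappa},\qquad b=O(\zeta^{-2}),\qquad N=O(\kappa),
\]
provided that $\kappa$ and $1/\zeta$ are bounded.

At a pole of higher order, $|\zeta|\asymp|z|$. For the branches of IV and V which tend to a finite pole of $Q$, Tables \ref{t1} and \ref{t2} give $|\kappa|\asymp1$. For all other branches they give $|\kappa|^2\asymp1/|z|$. This proves (i) and (ii) at these poles.

At a double pole, $\zeta$ and $\kappa$ are holomorphic and nonzero, and $\psi_0,\psi_1$ vanish at $w=0$. For III$'$ and V the vanishing follows from
\[
\partial^2\lambda=\frac{P_x}{2P}(\partial\lambda)^2+\eta^2t^2F,
\]
because either $d=1$, or $d=t^{\pm1}$ and $\lambda P_x/2P=1+O(t)$. For VI with $d=1$, the additional terms in this equation are $O(t)$. The M\"obius symmetries carry the result to the other double poles of VI. Indeed, they act on $X$ and $w$ by holomorphic changes of coordinates, which preserve the form of \eqref{X} and the vanishing. It follows that $a,b=O(w)$.

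Finally, the recursions for \eqref{X} and for its linearization have coefficients holomorphic in $w$. So $\lambda^{(0)}$ and $\hbar R_\pm$ lie in $\mathbb C[[\hbar]]((w))$. By \eqref{normal}, each coefficient of the power series solution $y$, and of $\hbar\Ro/\sqrt\Delta-1$, obeys the bound in (ii). Hence the forms $R_{2n-1}dt$ with $n\ge1$ are meromorphic and integrable at the pole, so they are holomorphic. This proves (iii).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALM} M. Alameddine, S. Laub and O. Marchal, Borel summation, exact WKB and the direct monodromy problem for the six Painlev\'e equations, arXiv:2612.07304.
\bibitem{AIT} T. Aoki, K. Iwaki and T. Takahashi, Exact WKB analysis of Schr\"odinger equations with a Stokes curve of loop type, Funkcial. Ekvac. {\bf 62} (2019), 1--34.
\bibitem{CGPT} D. Chen, Q. Gendron, M. Prado and G. Tahar, Isoresidual curves, arXiv:2412.16810.
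\bibitem{Iw2} K. Iwaki, Parametric Stokes phenomenon for the second Painlev\'e equation with a large parameter, arXiv:1106.0612.
\bibitem{IwB} K. Iwaki, Parametric Stokes phenomena and Voros coefficients of the second Painlev\'e equation, RIMS K\^oky\^uroku Bessatsu {\bf B40} (2013), 221--242.
\bibitem{Iw3} K. Iwaki, Voros coefficients of the third Painlev\'e equation and parametric Stokes phenomena, arXiv:1303.3603.
\bibitem{Iw4} K. Iwaki, On WKB theoretic transformations for Painlev\'e transcendents on degenerate Stokes segments, arXiv:1312.1874.
\bibitem{J} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS {\bf 18} (1982), 1137--1161.
\bibitem{KK} S. Kamimoto and T. Koike, On the Borel summability of 0-parameter solutions of nonlinear ordinary differential equations, RIMS K\^oky\^uroku Bessatsu {\bf B40} (2013).
\bibitem{KT} T. Kawai and Y. Takei, {\it Algebraic Analysis of Singular Perturbation Theory}, Amer. Math. Soc., 2005.
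\bibitem{N} N. Nikolaev, Borel summability for nonlinear differential systems on characteristic domains, arXiv:2201.04526 (version of November 2026).
\bibitem{No} M. Noumi, {\it Painlev\'e Equations through Symmetry}, Amer. Math. Soc., 2004.
\bibitem{O} K. Okamoto, Studies on the Painlev\'e equations I. Sixth Painlev\'e equation, Ann. Mat. Pura Appl. {\bf 146} (1987), 337--381.
\bibitem{So} A. D. Sokal, An improvement of Watson's theorem on Borel summability, J. Math. Phys. {\bf 21} (1980), 261--263.
\bibitem{St} K. Strebel, {\it Quadratic Differentials}, Springer, 1984.
\bibitem{T} Y. Takei, Sato's conjecture for the Weber equation and transformation theory for Schr\"odinger equations with a merging pair of turning points, RIMS K\^oky\^uroku Bessatsu {\bf B10} (2008), 205--224.
\end{thebibliography}

\end{document}
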